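\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{Failure of Griffith's criterion in the sharp-crack limit\\ of dynamic phase-field fracture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
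We study the Ambrosio--Tortorelli model of dynamic fracture as its internal length tends to zero, and we prove that the limit does not in general obey Griffith's criterion. We consider a straight crack in antiplane shear, driven by an increasing crack-tip displacement on the outer boundary, and solutions that share the reflection symmetry of the data. No crack path is prescribed. The solutions converge, with a rate, to an evolution whose crack stays at rest while the energy release rate exceeds the toughness by a fixed amount. This amount is independent of the mass density and of the Kelvin--Voigt viscosity, and the undamped model is included. If the viscosity is kept fixed, the crack stays at rest however large the load becomes. The obstruction in the undamped case is the diffuse damage around the tip. Its energy vanishes in the limit, but it cannot heal, and it creates a logarithmic barrier that the evolution cannot cross.
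\end{abstract}

\section{Introduction}
Phase-field models replace a crack by a damage variable that is concentrated in a layer of width $\eps$. They are a standard tool for computing brittle fracture, largely because they are expected to reproduce Griffith's theory as $\eps\downarrow0$. For quasistatic evolutions of global minimizers this expectation is a theorem of Giacomini \cite{Gia}. For models with inertia the limit has remained unknown. Lazzaroni, Rossi, Thomas, and Toader, whose existence theory covers such models, record it as an open problem in \cite[Remark 2.2]{LRTT}. In this paper we show that convergence to Griffith's theory is false in dynamics, with or without damping.

\paragraph{The PDE system.}
We consider the antiplane version of the model of Bourdin, Larsen, and Richardson \cite{BLR} and of Larsen, Ortner, and S\"uli \cite{LOS}:
\begin{subequations}\label{pde}
\begin{align}
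&\rho\ddot u-\operatorname{div}\big((z^2+\eta)\nabla(u+\nu\dot u)\big)=0\,,\label{pde-u}\\
&\partial I_{(-\infty,0]}(\dot z)+z|\nabla u|^2-\tfrac{1-z}{\eps}-\eps\Delta z\ni0\,.\label{pde-z}
\end{align}
\end{subequations}
Here $u$ is the displacement and $z\in[0,1]$ is the phase field, equal to $1$ in the intact material. The parameters are the density $\rho>0$, the viscosity $\nu\ge0$, and the residual stiffness $\eta>0$. The indicator function in \eqref{pde-z} forbids healing. The underlying energy is the Ambrosio--Tortorelli functional
\begin{equation}\label{AT}
\E_\eps(u,z):=\tfrac12\int_\Omega(z^2+\eta)|\nabla u|^2+\calG_\eps(z)\,,\qquad
\calG_\eps(z):=\tfrac12\int_\Omega\Big(\tfrac{(1-z)^2}{\eps}+\eps|\nabla z|^2\Big)\,.
\end{equation}
If $\eta\ll\eps$, it $\Gamma$-converges to Griffith's energy $\frac12\int|\nabla u|^2+\calH^1(J_u)$, with toughness $G_c=1$, see \cite{AT90,AT92}.

\paragraph{Earlier results.}
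For fixed $\eps$, solutions were constructed in \cite{LOS} with damping, in \cite{LRTT} with damping and heat conduction, and in \cite{Cap} with a rate-dependent flow rule. The limit $\eps\downarrow0$ was studied in \cite{Gia} for global minimizers and in \cite{BM} for a gradient flow. In dynamics, Larsen \cite{Lar} proposed sharp-crack models based on Griffith's criterion, and Lipton \cite[Section 8]{Lip} obtained limit evolutions with bounded Griffith energy. Maggiorelli and Negri \cite{MN} proved a Griffith criterion at fixed $\eps$ for quasistatic evolutions, in terms of a phase-field energy release rate.

There is numerical evidence that the correspondence is imperfect. In a mode~I version of the test considered below, Kristensen, Niordson, and Mart\'inez-Pa\~neda \cite{KNM} find initiation near $G_c$, slightly above it for a geometric notch. Le and Tran \cite{LT} measure an excess toughness of about two percent, which they attribute to damage frozen in the wake. Widening of the layer by waves is analyzed in \cite{HVCD}. We know of no earlier proof that a discrepancy survives in the limit.

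\paragraph{Main result.}
Let $U$ be the crack-tip displacement of a straight crack $\Gamma$, normalized so that its energy release rate equals $G_c$. We impose $tU$ on the outer boundary. The function $tU$ then solves the sharp-crack momentum balance with the crack at rest, for every $\rho$ and $\nu$. Its energy release rate is $G(t)=t^2$. Griffith's criterion requires $G\le G_c$, so it allows this solution only up to $t=1$.

Theorem \ref{thm:main} states that symmetric solutions of \eqref{pde} converge to $tU$ on an interval $[0,1+\delta]$, where $\delta>0$ does not depend on $\eps$, $\rho$, $\nu$, or $\eta$. The initial crack is not blunted: we admit any initial phase field whose energy is within $O(\eps)$ of the crack length, including the optimal one. For fixed $\nu>0$, as in \cite{LOS,LRTT}, the convergence holds for all times. The phase-field model thus inherits the viscoelastic paradox of sharp cracks, cf.\ \cite{DML}.

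\paragraph{Some remarks on the proof and on its scope.}
At distance $r\gg\eps$ from a loaded tip, \eqref{pde-z} produces damage $1-z\sim\eps/r$. This halo has energy of order $\eps|\log\eps|$, which the $\Gamma$-limit does not see. If the tip advances by $a\eps$, the old halo stays behind, and an energy of order $\eps\log a$ is wasted. An overload $\delta$ releases only about $\delta a\eps$. Global minimization can jump over this barrier. We show that a dynamic solution cannot, since it has only $O(\eps)$ of spare energy.

The bound on the spare energy comes from a relative energy inequality in the spirit of \cite{Daf}. The main work is a matching static lower bound at the critical load, accurate to order $\eps$ and valid for damage of arbitrary shape (Proposition \ref{prop:coercive}). It rests on the minimality of the crack tip for the Mumford--Shah functional, proved by Bonnet and David \cite{BD}. We also borrow from Chambolle, Giacomini, and Ponsiglione \cite{CGP} the idea of estimating released energy by means of modified stress fields.

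The result concerns the quadratic potential in \eqref{AT}, with healing forbidden everywhere. We do not treat the linear potential $1-z$, nonsymmetric solutions, or the undamped evolution after time $1+\delta$. The value of $\delta$ is not explicit.

\paragraph{Plan of the paper.}
Section \ref{s:setup} contains the assumptions and the main theorem. Symmetric solutions are constructed in Section \ref{s:discrete}. Section \ref{s:static} collects static estimates, which lead in Section \ref{s:coercive} to the lower bound at the critical load. The theorem is proved in Section \ref{s:limit}.

\section{Setup and main result}\label{s:setup}
\noindent{\bf Notation:} Points of $\R^2$ are written $p=(x,y)$, with polar coordinates $r>0$ and $\vartheta\in(-\pi,\pi)$, and $p^\perp:=(-y,x)$. The disc of radius $L$ about the origin is $B_L$. The words \emph{odd} and \emph{even} refer to the variable $y$. Gradients are approximate gradients, and we refer to \cite{AFP} for the spaces $SBV$ and $GSBV$. The positive constants $c$, $C$ may change from line to line.

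\subsection{Assumptions}
\paragraph{Assumptions on the domain and the load.}
We set
\begin{equation}\label{U}
\Omega:=(-1,1)^2\,,\qquad \Gamma:=(-\infty,0]\times\{0\}\,,\qquad d:=\operatorname{dist}(\cdot,\Gamma)\,,\qquad
U:=\tfrac{2}{\sqrt\pi}\sqrt r\,\sin\tfrac\vartheta2\,.
\end{equation}
The function $U$ is harmonic off $\Gamma$, has zero normal derivative on $\Gamma$, and satisfies $|\nabla U|^2=1/(\pi r)$. For a radial cutoff $\chi$ one computes
\begin{equation}\label{J}
\partial_xU\,\nabla U\cdot\nabla\chi-\tfrac12|\nabla U|^2\partial_x\chi=-\frac{\chi'(r)}{2\pi r}\,.
\end{equation}
The integral of the left-hand side is the energy release rate of $U$, which is therefore $1$. That of $tU$ is $t^2$.

\paragraph{Assumptions on the parameters and the initial crack.}
We fix $T\ge2$ and $C_0\ge1$. The parameters $\rho>0$, $\nu\in[0,1]$, and $\eta\in(0,1]$ may depend on $\eps$ in any way. The initial phase field satisfies
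\begin{equation}\label{z0}
z_0\in H^1(\Omega;[0,1])\text{ is even}\,,\qquad z_0=0\text{ on }\Gamma\cap\Omega\,,\qquad \calG_\eps(z_0)\le1+C_0\eps\,.
\end{equation}
We allow both customary ways of introducing the initial crack. They determine the space $V$ of displacements and the boundary datum $g$.
\begin{itemize}
\item[(C1)] The body is cut along $\Gamma$. Then $V:=H^1(\Omega\setminus\Gamma)$ and $g:=U$.
\item[(C2)] The crack is described by $z_0$ alone. Then $V:=H^1(\Omega)$ and $g:=U\min\{1,d/\eps^4\}$. In this case we also assume $\eta\le\eps^6$ and $z_0\le C_0d/\eps$.
\end{itemize}
We write $V_0:=\{w\in V\colon w=0\text{ on }\partial\Omega\}$. In case (C2) we have $z_0^2+\eta\le C\eps^6$ on the support of $U-g$, and $\int_\Omega|\nabla U-\nabla g|^2\le C\eps^{-4}$. Hence in both cases
\begin{equation}\label{gU}
\int_\Omega(z_0^2+\eta)|\nabla U-\nabla g|^2\le C\eps^2\,.
\end{equation}

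\subsection{Weak formulation and main result}
\begin{defin}[Symmetric solution]\label{def:sol}
Let $u\in L^\infty(0,T;V)\cap W^{1,\infty}(0,T;L^2(\Omega))$ with $\nu\dot u\in L^2(0,T;V)$, and let $z\colon[0,T]\to H^1(\Omega;[0,1])$. Assume that $u(t)$ is odd, $z(t)$ is even, and $u(t)-tg\in V_0$ for all $t$. We call $(u,z)$ a \emph{symmetric solution} if $u(0)=0$, $\dot u(0)=g$, $z(0)=z_0$, and the following hold:
\begin{itemize}
\item \emph{unidirectionality}: $z(t)\le z(s)$ for $s\le t$;
\item \emph{semistability}: $\E_\eps(u(t),z(t))\le\E_\eps(u(t),\tilde z)$ for all $t$ and all $\tilde z\in H^1(\Omega)$ with $0\le\tilde z\le z(t)$;
\item \emph{momentum balance}: \eqref{pde-u} holds in $L^2(0,T;V_0^*)$;
\item \emph{energy inequality}: for all $t$,
\begin{equation}\label{en}
\begin{aligned}
&\tfrac\rho2\int_\Omega|\dot u(t)-g|^2+\E_\eps(u(t),z(t))+\nu\int_0^t\!\!\int_\Omega(z^2+\eta)|\nabla\dot u|^2\\
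&\qquad\le\calG_\eps(z_0)+\int_0^t\!\!\int_\Omega(z^2+\eta)\nabla(u+\nu\dot u)\cdot\nabla g\,.
\end{aligned}
\end{equation}
\end{itemize}
\end{defin}
We use the representatives for which $u$ is weakly continuous in $V$ and $\dot u$ is weakly continuous in $L^2(\Omega)$. Inequality \eqref{en} is the usual one: the inertial part $\rho\int_\Omega(\dot u(t)-g)g$ of the boundary work has been combined with the kinetic energy. Solutions with an exact energy balance are of course included.

\begin{prop}[Existence]\label{prop:exist}
If $z_0$ is semistable for $u=0$, then a symmetric solution exists for every $\nu\in[0,1]$.
\end{prop}
The optimal profile $z_*:=1-e^{-d/\eps}$ satisfies $\calG_\eps(z_*)\le1+\frac\pi4\eps$. Hence the minimizer of $\calG_\eps$ over $0\le z\le z_*$ fulfills all of our hypotheses on $z_0$, with $C_0=1$. In case (C1) so does the minimizer under the sole constraint $z=0$ on $\Gamma$.

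\begin{thm}[Pinning above Griffith's threshold]\label{thm:main}
Assume \eqref{z0} and either {\rm(C1)} or {\rm(C2)}.
\begin{itemize}
\item[\rm(i)] There exist $\delta,\eps_0,C>0$, depending only on $C_0$, such that for $\eps<\eps_0$ every symmetric solution satisfies, for all $t\in[0,1+\delta]$,
\begin{subequations}\label{main}
\begin{align}
\rho\int_\Omega|\dot u(t)-g|^2+\int_\Omega z(t)^2|\nabla u(t)-t\nabla U|^2&\le C\eps\,,\\
\int_\Omega\Big(\tfrac1\eps|z(t)-z_*|^2+\eps|\nabla z(t)-\nabla z_*|^2\Big)&\le C\eps|\log\eps|\,.
\end{align}
\end{subequations}
\item[\rm(ii)] If $\nu>0$, then \eqref{main} holds for all $t\in[0,T]$, with $C$ replaced by $Ce^{C/\nu}$. Here $C$ and $\eps_0$ depend only on $C_0$ and $T$.
\end{itemize}
\end{thm}

\begin{cor}[The sharp-crack limit]\label{cor:limit}
Let $(u_\eps,z_\eps)$ be symmetric solutions with parameters $\rho_\eps$, $\nu_\eps$, $\eta_\eps$ as above. For every $t\in[0,1+\delta]$, as $\eps\downarrow0$,
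\[
u_\eps(t)\to tU\ \text{ in measure}\,,\qquad z_\eps(t)\nabla u_\eps(t)\to t\nabla U\ \text{ in }L^2(\Omega;\R^2)\,,
\]
and the energy density of $\calG_\eps(z_\eps(t))$ converges weakly$^*$ to the length measure on $\Gamma\cap\Omega$. Thus the limit crack is at rest and violates Griffith's criterion for $1<t\le1+\delta$. If $\nu_\eps|\log\eps|\to\infty$, the convergences hold on all of $[0,T]$.
\end{cor}

\begin{rmk}[Slow loading]
The constants in (i) do not depend on $\rho$ and $\nu$. The theorem therefore covers the slow-loading scaling $\rho=\lambda^2$, $\nu=\lambda$ of \cite[Section 5]{LRTT}, with $\lambda$ and $\eps$ tending to zero at any relative rate. So the passage to vanishing viscosity and inertia does not restore Griffith's criterion.
\end{rmk}

\section{Time-discretization}\label{s:discrete}
Semistability of a pair $(u,z)$ is equivalent to
\begin{equation}\label{semi}
\int_\Omega z|\nabla u|^2\psi\le\int_\Omega\Big(\tfrac{1-z}\eps\,\psi-\eps\nabla z\cdot\nabla\psi\Big)\qquad\text{for all }0\le\psi\in H^1(\Omega)\cap L^\infty(\Omega)\,.
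\end{equation}
Indeed, $\E_\eps(u,(z-s\psi)^+)\le\E_\eps(u,z-s\psi)$, and \eqref{semi} follows as $s\downarrow0$. Conversely, expanding the squares and using \eqref{semi} with $\psi=z-\tilde z$, we get for $0\le\tilde z\le z$
\begin{equation}\label{semi2}
\min\big\{\E_\eps(u,\tilde z)-\E_\eps(u,z),\ \calG_\eps(\tilde z)-\calG_\eps(z)\big\}\ge\tfrac12\int_\Omega\Big(\tfrac1\eps|\tilde z-z|^2+\eps|\nabla\tilde z-\nabla z|^2\Big)\,.
\end{equation}
The left-hand side of \eqref{semi} is lower semicontinuous under weak convergence in $V\times H^1(\Omega;[0,1])$. Hence semistability is preserved under this convergence.

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We use the staggered scheme of \cite{BLR,LOS}. Let $\tau=T/n$, $u^0=0$, $z^0=z_0$, $\dot u^0=g$, and write $\dot u^j=(u^j-u^{j-1})/\tau$ and $A^j=(z^j)^2+\eta$. Let $u^j\in j\tau g+V_0$ solve
\[
\int_\Omega\Big(\rho\,\tfrac{\dot u^j-\dot u^{j-1}}\tau\,w+A^{j-1}\nabla(u^j+\nu\dot u^j)\cdot\nabla w\Big)=0\qquad\text{for all }w\in V_0\,,
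\]
and let $z^j$ minimize $\E_\eps(u^j,\cdot)$ over $0\le z\le z^{j-1}$. Both problems have unique solutions, so $u^j$ is odd and $z^j$ is even. Each pair $(u^j,z^j)$ is semistable.

Set $e^j:=\frac\rho2\int_\Omega|\dot u^j-g|^2+\E_\eps(u^j,z^j)$. Testing with $w=\tau(\dot u^j-g)$ and using convexity gives
\[
e^j+\nu\tau\int_\Omega A^{j-1}|\nabla\dot u^j|^2\le e^{j-1}+\tau\int_\Omega A^{j-1}\nabla(u^j+\nu\dot u^j)\cdot\nabla g\,.
\]
By Gronwall's lemma, the energies and the total viscous dissipation are bounded independently of $n$. The equation then bounds the discrete accelerations in $L^2(0,T;V_0^*)$.

By the Ascoli and Helly theorems, along a subsequence the interpolants of $u^j$, $\dot u^j$, and $z^j$ converge at every time, weakly in $V$, $L^2(\Omega)$, and $H^1(\Omega)$, respectively. By monotonicity, the interpolants of $z^{j-1}$ have the same limit at almost every time. So the coefficients converge boundedly and in measure. We may therefore pass to the limit in the momentum balance and in the right-hand side of the summed energy inequality. Its left-hand side is lower semicontinuous, and semistability is preserved.
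\end{proof}

\section{Static estimates near the crack tip}\label{s:static}
From now on we use stretched variables. We replace $u$ and $z$ by $\eps^{-1/2}u(\eps\,\cdot)$ and $z(\eps\,\cdot)$, defined on $Q:=\Omega/\eps$. This leaves $U$ unchanged and divides energies by $\eps$. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and norm of $H^1(Q)$, and by $\|\cdot\|_2$ the $L^2$ norm. We set
\[
E(u,z):=\tfrac12\|z\nabla u\|_2^2+\tfrac12\|1-z\|^2\,.
\]
For $k\in[0,T]$, let $\calA_k$ be the class of pairs $(u,z)$ such that $u\in H^1(Q\setminus\Gamma)$ is odd and equals $kU$ on $\partial Q$, while $z\in H^1(Q;[0,1])$ is even and vanishes on $\Gamma$. Constants depend only on $T$ and $C_0$ unless stated otherwise, and $\eps$ is small.

\subsection{Reference states}
The layer together with its halo is described by
\[
Z^k:=q-k^2\varphi\,,\qquad\text{where}\quad q:=1-e^{-d}\,,\quad \gamma:=\frac1{\pi(r+4T^2)}\,,\quad \varphi:=q\gamma\,.
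\]
We omit the index $k$ when it is clear. Since $q\le\min\{1,r\}$,
\begin{equation}\label{Zfacts}
\tfrac9{10}q\le Z\le q\,,\qquad \big|Z|\nabla U|^2-\varphi\big|\le C(1+r)^{-2}\,,\qquad \nabla\varphi,\ \gamma\nabla U\in L^2(\R^2;\R^2)\,.
\end{equation}

We also need states whose tip is at $(a,0)$, where always $0\le a\le\eps^{-1/3}$. Let $\Gamma_a$, $U_a$, $Z_a$, $d_a$, $\varphi_a$ be the translates by $(a,0)$. To preserve the boundary condition, fix a radial $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$, and put
\[
\Theta_a(p):=p-(a\chi(\eps p),0)\,,\qquad \widetilde U_a:=U\circ\Theta_a\,.
\]
Then $\widetilde U_a=U_a$ on $B_{1/(2\eps)}$, and $|\nabla\widetilde U_a-\nabla U_a|\le Ca\eps^{3/2}$ elsewhere in $Q$. In particular,
\begin{equation}\label{tildeU}
\|\nabla\widetilde U_a-\nabla U_a\|_2+\big\||\nabla\widetilde U_a|^2-|\nabla U_a|^2\big\|_2\le C\,.
\end{equation}
Given $(u,z)\in\calA_k$, we set $w_a:=u-k\widetilde U_a$, $v_a:=z-Z_a$, and
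\begin{gather*}
W_a:=\|z\nabla w_a\|_2^2\,,\qquad Y_a:=\|v_a\|^2\,,\qquad X_a:=1+W_a+Y_a\,,\\
S_a:=E(u,z)-E(k\widetilde U_a,Z_a)\,,\qquad P_a:=\int_Qz^2\nabla U_a\cdot\nabla w_a\,,\qquad M_a:=\int_0^az(x,0)\dd x\,.
\end{gather*}
Thus $X_a$ measures the squared distance from the reference state, and $S_a$ is the relative energy.

\begin{lemma}[Expansion of the energy]\label{lem:exp}
For $(u,z)\in\calA_k$ we have
\begin{align}
&S_a=\tfrac12W_a+kP_a+\tfrac12Y_a-2M_a+O\big(\sqrt{X_a}\big)\,,\label{exp}\\
&S_0=S_a+(1-k^2)a+O(1)\,,\label{shift}\\
&X_{a'}\le C(X_a+|a-a'|)\,,\qquad |a-a'|\le C(X_a+X_{a'})\,.\label{dist}
\end{align}
\end{lemma}
\begin{proof}
{\bf Ad \eqref{exp}:} Since $|v_a|\le1$, splitting at distance $\sqrt{Y_a}$ from the tip gives $\int_Q v_a^2|\nabla U_a|^2\le C\sqrt{Y_a}$. With \eqref{Zfacts} this yields
\begin{equation}\label{halo}
\int_Q(z^2-Z_a^2)|\nabla U_a|^2=2\langle v_a,\varphi_a\rangle+O\big(\sqrt{X_a}\big)\,.
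\end{equation}
The distribution $(1-\Delta)e^{-d}$ is twice the length measure on $\Gamma$ plus the integrable function $1_{\{x>0\}}e^{-r}/r$. The normal derivative of $e^{-d_a}$ on $\partial Q$ is zero or exponentially small. Hence
\begin{equation}\label{layer}
\langle e^{-d_a},\psi\rangle=2\int_{\Gamma_a\cap Q}\psi\dd\calH^1+O(\|\psi\|_{L^\infty})\,.
\end{equation}
Expanding the squares and using \eqref{tildeU}, we find
\[
S_a=\tfrac12W_a+kP_a+\tfrac{k^2}2\int_Q(z^2-Z_a^2)|\nabla U_a|^2+\tfrac12Y_a-\langle e^{-d_a}+k^2\varphi_a,v_a\rangle+O\big(\sqrt{X_a}\big)\,.
\]
By \eqref{halo} the terms with $\varphi_a$ cancel, and \eqref{layer} gives \eqref{exp}.

{\bf Ad \eqref{shift}:} The difference $\frac12\|1-Z_a\|^2-\frac12\|1-Z\|^2$ is the phase-field energy of $Z$ in a strip of width $a$ at the left side of $Q$, minus that in a strip at the right side. It equals $a+O(a\eps)$.

In the elastic term we may replace $Z_a$ by $Z\circ\Theta_a$ with error $O(a\eps)$, because these functions differ by $O(a\eps^2)$. Changing variables by $\Theta_a$ and using \eqref{J}, we obtain
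\[
\tfrac12\|Z_a\nabla\widetilde U_a\|_2^2-\tfrac12\|Z\nabla U\|_2^2=a\eps\int_QZ^2\,\frac{\chi'(\eps r)}{2\pi r}+O(a\eps+a^2\eps)=-a+O(1)\,.
\]
In the last step we used $\int_Q(1-Z^2)\le C/\eps$.

{\bf Ad \eqref{dist}:} By scaling, $\int_{\R^2}|\nabla U_a-\nabla U_{a'}|^2=C|a-a'|$. The formula for $Z$ gives $c|a-a'|-C\le\|Z_a-Z_{a'}\|^2\le C(1+|a-a'|)$, where the lower bound comes from the strip $|y|<\frac12$ between the two tips. We conclude by \eqref{tildeU} and the triangle inequality.
\end{proof}

\subsection{Stress fields that avoid the damage}
To estimate $P_a$ we construct a divergence-free field that is close to $z^2\nabla U_a$ and vanishes where $z$ is too small. The following lemma serves to modify its stream function.

\begin{lemma}\label{lem:flat}
Let $f\ge0$ be $\kappa$-Lipschitz on $\R^2$, and let $(D_i)$ be countably many open discs whose radii have finite sum $s$. There exist a $2\kappa$-Lipschitz function $\tilde f$ and a set $O\supset\bigcup_iD_i$ with $|O|\le Cs^2$ such that $0\le\tilde f\le f$, $\tilde f$ is constant on each $D_i$, and $\tilde f=f$ outside $O$.
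\end{lemma}
\begin{proof}
Let $h_p(R)$ be the measure of the set of radii in $(0,R)$ for which the circle centered at $p$ misses all the discs. Let $O$ be the set of points $p$ with $h_p(R)<R/2$ for some $R$. It contains the discs.

For such $p$ and $R$ there are two possibilities. If a disc of radius larger than $R$ meets $B_R(p)$, then $p$ lies in the double of that disc. Otherwise, the discs contained in $B_{3R}(p)$ have total radius at least $R/4$. By Vitali's covering lemma, $O$ is covered by discs of total radius at most $Cs$. Hence $|O|\le Cs^2$.

Now set
\[
\tilde f(p'):=\sup_{p\notin O}\big(f(p)-2\kappa h_p(|p'-p|)\big)^+\,.
\]
Each function in the supremum is $2\kappa$-Lipschitz, is constant on each $D_i$, lies below $f$, and equals $f$ at $p$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $(u,z)\in\calA_k$ and $\Lambda\ge1+Y_a$. There is $F\in L^2(Q;\R^2)$ such that
\begin{equation}\label{dual}
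\int_Qz^2\nabla U_a\cdot\nabla w=\int_QF\cdot z\nabla w\qquad\text{for all }w\in H^1(Q\setminus\Gamma_a)\text{ with }w=0\text{ on }\partial Q\,,
\end{equation}
and, with discs centered at $(a,0)$,
\begin{equation}\label{Fbounds}
F=z\nabla U_a\ \text{ in }B_\Lambda\,,\qquad |F|^2\le\frac C\Lambda\ \text{ outside }B_\Lambda\,,\qquad\int_{Q\setminus B_{L\Lambda}}|F|^2\le C\Lambda L^{-1/10}\ \text{ for }L\ge1\,.
\end{equation}
In particular, for all such $w$,
\begin{equation}\label{bilinear}
\Big|\int_Qz^2\nabla U_a\cdot\nabla w\Big|\le C\sqrt{1+Y_a}\;\|z\nabla w\|_2\,.
\end{equation}
\end{lemma}
\begin{proof}
We move the origin to $(a,0)$ and drop the index $a$.

{\bf Step 1, the optimal layer:} Let $\phi:=\frac2{\sqrt\pi}\sqrt r\cos\frac\vartheta2$, so that $\nabla U=\nabla^\perp\phi$. Direct computation gives
\[
0\le\phi\le Cd\,r^{-1/2}\,,\qquad|\nabla\phi-\phi\nabla d/d|\le Cd\,r^{-3/2}\,.
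\]
Set $\omega:=\frac1d\int_0^d(1-e^{-s})^2\dd s$ and $f:=\omega\phi$. Then $0\le\omega\le q^2$ and $d(q^2-\omega)\le\min\{dq^2,\frac32\}\le Cq^3$. Moreover,
\[
\nabla f-q^2\nabla\phi=(\omega-q^2)(\nabla\phi-\phi\nabla d/d)\,.
\]
Therefore
\begin{equation}\label{f}
0\le f\le Cq^2d\,r^{-1/2}\,,\qquad|\nabla f|\le Cq^2r^{-1/2}\,,\qquad|\nabla f-q^2\nabla\phi|\le Cq^3r^{-3/2}\,.
\end{equation}

{\bf Step 2, additional damage:} For $j\ge0$ let $r_j:=2^j\Lambda$ and $\lambda_j:=2^{-j/10}$. With $\zeta(s):=\min\{1,(s-1)^+\}$, put
\[
f_j:=\big(\zeta(r/r_j)-\zeta(r/r_{j+1})\big)\,\zeta(d/\lambda_j)\,f\,.
\]
This function is nonnegative, is supported in $\{r_j\le r\le r_{j+2},\ d\ge\lambda_j\}$, and satisfies $|\nabla f_j|\le Cq^2r^{-1/2}$.

On $N_j:=Q\cap\{z<q/2,\ d\ge\lambda_j\}$ we have $|v|\ge c\lambda_j$. Extend $v$ to $\R^2$ with comparable $H^1$ norm, so that $\int|\nabla v^2|\le C\Lambda$. By the coarea formula, $N_j$ lies in a set of finite area and of perimeter at most $C\Lambda\lambda_j^{-2}$. By the boxing inequality \cite[4.5.4]{Fed}, almost all of $N_j$ is covered by discs of total radius at most $C\Lambda\lambda_j^{-2}$.

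Lemma \ref{lem:flat}, applied to $f_j$ and these discs, gives $\tilde f_j$ and $O_j$ with $|O_j|\le C\Lambda^2\lambda_j^{-4}$. Almost everywhere on $Q\cap\{\nabla\tilde f_j\ne0\}$ we have $z\ge q/2\ge c\lambda_j$. We define, with $0/0:=0$,
\[
\tilde f:=\sum_{j\ge0}\tilde f_j\,,\qquad F:=z\nabla U-\frac{\nabla^\perp\tilde f}z\,.
\]
On $Q$ the function $\tilde f$ is Lipschitz, and it vanishes on $B_\Lambda$ and near $\Gamma$. Hence $\int_Q\nabla^\perp\tilde f\cdot\nabla w=0$. This proves \eqref{dual} and the first claim in \eqref{Fbounds}.

{\bf Step 3, estimates:} On $A_j:=Q\cap\{r_j\le r<r_{j+1}\}$ only $\tilde f_{j-1}$ and $\tilde f_j$ contribute, and $|F|^2\le C\lambda_j^{-2}/r_j\le C/\Lambda$. In particular $\int_{A_0}|F|^2\le C\Lambda$. For $j\ge1$ we split $A_j$ into three parts.
\begin{itemize}
\item The set $O_{j-1}\cup O_j$ contributes at most $C\Lambda2^{-j}\lambda_j^{-6}=C\Lambda\lambda_j^4$ to $\int_{A_j}|F|^2$.
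\item On the rest of $\{d<3\lambda_j\}$ we have $|F|\le Cr^{-1/2}$, so the contribution is at most $C\lambda_j$.
\item Elsewhere $\nabla\tilde f=\nabla f$ and $z\ge q/2$. By \eqref{f} we get $|F|\le3|z-q||\nabla U|+Cr^{-3/2}\le C(|v|r^{-1/2}+r^{-3/2})$. The contribution is at most $C2^{-j}$.
\end{itemize}
Thus $\int_{A_j}|F|^2\le C\Lambda\lambda_j$, and \eqref{Fbounds} follows. The choice $\Lambda=1+Y_a$ gives \eqref{bilinear}.
\end{proof}

\subsection{The wake of an advanced tip}
The negative term $-2M_a$ in \eqref{exp} appears because $z$ need not vanish between the old tip and the new one. We control it by symmetry: a crack that leaves the axis must be paid for twice.

\begin{lemma}\label{lem:wake}
There is $C_*\ge1$ with the following property. If $k\ge\frac12$, $(u,z)\in\calA_k$, $X_a\le\eps^{-1/3}$, and $\Lambda\ge C_*(1+W_a)$, then
\begin{equation}\label{wake}
2\int_{\{0<x<a-\Lambda\}}z(x,0)\dd x\le\tfrac9{20}\int_{Q\cap\{x<a-\Lambda\}}\big(v_a^2+|\nabla v_a|^2\big)+C\,\frac{X_aW_a}\Lambda\,.
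\end{equation}
Moreover,
\begin{equation}\label{XW}
|S_a|\le CX_a\,,\qquad X_a\le C(1+W_a+S_a^+)\,.
\end{equation}
\end{lemma}
\begin{proof}
We drop the index $a$ from $w$, $v$, $W$, $X$, $Y$.

{\bf Step 1, the opening:} Let $L$ be a large constant. By Chebyshev's inequality there are a row $y=H\in(LX,2LX)$ and a column $x=x_0\in(a+LX,a+2LX)$ on which the line integrals of $v^2+|\nabla v|^2$ and of $z^2|\nabla w|^2$ are at most $3/L$ and $3W/(LX)$, respectively. For large $L$ this forces $z\ge\frac12$ on both lines. Since $w(x_0,0)=0$, integration along them gives, for a.e.\ $x\in(0,a)$,
\[
|w(x,H)|\le C\sqrt W+C\sqrt{(a-x)/L}\,,
\]
with $C$ independent of $L$. On the other hand $u(x,0)=0$, so $w(x,0^+)=-\frac{2k}{\sqrt\pi}\sqrt{a-x}$. Fixing $L$ and $C_*$ large, we obtain
\begin{equation}\label{opening}
|w(x,H)-w(x,0^+)|\ge\tfrac14\sqrt\Lambda\qquad\text{for a.e. }x\in(0,a-\Lambda)\,.
\end{equation}

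{\bf Step 2, one column:} Fix such an $x$ and regard $z$, $v$, $w$, and $q=1-e^{-y}$ as functions of $y\in(0,1/\eps)$. Put $b:=z(0)=v(0)$ and $I:=\int_0^{1/\eps}(v^2+v'^2)\dd y$. We claim that
\begin{equation}\label{column}
2b\le\tfrac9{10}I+\frac{CX}\Lambda\int_0^Hz^2w'^2\dd y\,.
\end{equation}
We may assume $b>0$, and we distinguish three cases.

Suppose first that $z(h)\le q(h)/10$ for some $h\in(0,H]$. Then $\beta:=-v(h)\ge\frac45q(h)$. Minimizing $I$ with the values at $0$ and $h$ prescribed gives
\[
I\ge(b^2+\beta^2)\coth h+\frac{2b\beta}{\sinh h}+\beta^2\tanh(\eps^{-1}-h)\ge0.99\cdot2b\beta\Big(\sqrt{\coth h\,(1+\coth h)}+\frac1{\sinh h}\Big)\,.
\]
With $s=e^{-h}$, the product of $q(h)$ and the last bracket equals $(\sqrt{2+2s^2}+2s)/(1+s)\ge\sqrt2$. Hence $I\ge2.24\,b$, and \eqref{column} holds.

Suppose next that $z(h)\le b/2$ for some $h\le b/10$. Then $v$ drops by at least $b/2$ on $(0,h)$. So $I\ge\frac52b$, and \eqref{column} holds again.

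In the remaining case, $\int_0^Hz^{-2}\dd y\le C(b^{-1}+H)\le CX/b$. Then \eqref{column} follows from \eqref{opening} and the Cauchy--Schwarz inequality.

{\bf Step 3, conclusion:} Since $v$ is even, integrating \eqref{column} gives \eqref{wake}. The choice $\Lambda=C_*\sqrt{X(1+W)}$ yields
\[
0\le2M_a\le\tfrac9{20}Y+C\sqrt{X(1+W)}\,.
\]
Together with \eqref{exp} and \eqref{bilinear}, this gives $|S_a|\le CX$ and $S_a\ge\frac1{20}Y-C\sqrt{X(1+W)}$. Young's inequality now yields \eqref{XW}.
\end{proof}

\section{Coercivity at the critical load}\label{s:coercive}
In this section $T=2$. We first recall the results that we need. An \emph{entire minimizer} is a function $u\in GSBV_{\rm loc}(\R^2)$ of locally finite energy $\frac12\int|\nabla u|^2+\calH^1(J_u)$ that minimizes this energy under compactly supported perturbations. Such a function is bounded on almost every circle. By minimality, truncating it inside the circle changes neither its gradient nor its jump set, so the $SBV$ theory applies. The references are normalized for $u/\sqrt2$.
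\begin{itemize}
\item[(MS1)] The function $U$ is an entire minimizer \cite{BD}. In other words, if $\hat u=U$ outside a compact subset of a disc $B$, then
\[
\calM(\hat u):=\tfrac12\int_B\big(|\nabla\hat u|^2-|\nabla U|^2\big)+\calH^1(J_{\hat u}\cap B)-\calH^1(\Gamma\cap B)\ge0\,.
\]
For the equivalence of the classical and the weak formulation see \cite[Section 2.1.3]{DLF}.
\item[(MS2)] The jump set of an entire minimizer $u$ agrees, up to an $\calH^1$-null set, with a closed set $K$. The function $u$ is harmonic off $K$, and $\calH^1(K\cap B_R(p))\ge cR$ for all $p\in K$ and $R>0$ \cite{DCL}.
\item[(MS3)] If $K\cap B_{2R}$ is within Hausdorff distance $cR$ of a radius of $B_{2R}$, then $K\cap B_R$ is an arc \cite[Theorem 1.3.3]{DLF}.
\item[(MS4)] If $K$ is connected and $\nabla u\not\equiv0$, then $u=\pm U$ up to a rigid motion and an additive constant; see \cite{Bon} and \cite[Theorem 1.4.6]{DLF}.
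\item[(AT)] Let $\ell_n\to\infty$, and let $u_n,z_n\in H^1(O)$ on a bounded open set $O$, with $|u_n|\le C$ and $0\le z_n\le1$. Assume that $z_n\nabla u_n$ is bounded in $L^2$ and that the measures $\sigma_n$ with density $\frac12(\ell_n(1-z_n)^2+\ell_n^{-1}|\nabla z_n|^2)$ are bounded. Then, along a subsequence, $u_n\to u\in SBV(O)$ a.e., $z_n\nabla u_n\wto\nabla u$ in $L^2$, and the weak$^*$ limit of $\sigma_n$ dominates the length measure on $J_u$; see \cite{AT90,AT92,Gia}.
\end{itemize}

\begin{prop}\label{prop:coercive}
There are $\delta_1\in(0,\frac12)$ and $C_1>0$ with the following property. If $\eps\le\delta_1$, $|k-1|\le\delta_1$, $(u,z)\in\calA_k$, and $X_0\le\eps^{-1/4}$, then there is $a$ such that
\[
0\le a\le C_1X_0\,,\qquad X_a\le C_1(1+S_a^+)\,.
\]
\end{prop}
\begin{proof}
Choose $a$ with $X_a\le2X_{a'}$ for all $a'\in[0,\eps^{-1/3}]$. Then $X_a\le2X_0$, and $a\le CX_0$ by \eqref{dist}. If the assertion fails, there is a sequence of such configurations with
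\[
\eps_n\to0\,,\qquad k_n\to1\,,\qquad\ell_n:=X_{a_n}\to\infty\,,\qquad\limsup_n S_{a_n}/\ell_n\le0\,.
\]
We move the origin to $(a_n,0)$, divide lengths by $\ell_n$, and divide displacements by $\sqrt{\ell_n}$. We denote by $u_n$, $z_n$, $w_n$, $v_n$ the functions obtained from $u$, $z$, $w_{a_n}$, $v_{a_n}$. Their domains exhaust $\R^2$, and on each compact set $w_n=u_n-k_nU$ for large $n$. We pass to subsequences freely.

Let $a_n/\ell_n\to\alpha\in[0,\infty]$. The rescaled initial cracks converge to $\Gamma^*:=(-\infty,-\alpha]\times\{0\}$, which is empty if $\alpha=\infty$. The fields $\xi_n:=z_n\nabla w_n$, extended by zero, satisfy $\|\xi_n\|_2\le1$. We may assume that
\[
\xi_n\wto\xi\ \text{ in }L^2(\R^2;\R^2)\,,\qquad\|\xi_n\|_2^2\to\|\xi\|_2^2+D\quad\text{with }D\ge0\,.
\]

{\bf Step 1, surface terms:} Let $\sigma_n$ be as in (AT), and let $\mu_n$ have density $\frac12(\ell_nv_n^2+\ell_n^{-1}|\nabla v_n|^2)$. The total mass of $\mu_n$ is $Y_{a_n}/(2\ell_n)\le\frac12$.

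Before rescaling we have $1-z=e^{-d_a}+k^2\varphi_a-v_a$. On a square of side $2L\ell_n$ about the tip, the squared $H^1$ norm of $\varphi_a$ is $O(\log(L\ell_n))=o(\ell_n)$, and the analogue of \eqref{layer} holds. So, for $\Sigma_L:=(-L,L)^2$,
\[
\sigma_n(\Sigma_L)=\mu_n(\Sigma_L)-2\int_{-L}^0z_n(x,0)\dd x+L+o(1)\,.
\]
For $L\ge C_*$, estimate \eqref{wake} with $\Lambda=L\ell_n$ gives $2\int_{\{x<-L\}}z_n(x,0)\dd x\le\mu_n(\{x<-L\})+C/L$. Hence
\begin{equation}\label{surface}
\frac{\frac12Y_{a_n}-2M_{a_n}}{\ell_n}\ge\sigma_n(B_L)-L-\frac CL-o(1)\,.
\end{equation}
The measures $\sigma_n$ are locally bounded, and we let $\sigma$ be their limit. Since $\sigma_n-\mu_n\to0$ locally off $\Gamma$, we have $\sigma(\R^2\setminus\Gamma)\le\frac12$.

{\bf Step 2, compactness:} Write $\calT_m(s):=\max\{-m,\min\{s,m\}\}$. We apply (AT) to $\calT_m(u_n)$, $m\in\mathbb N$, away from $\Gamma^*$. This gives $u_n\to u^*$ a.e., where $u^*$ is odd and takes values in $[-\infty,\infty]$. Put
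\[
J:=\Gamma^*\cup\bigcup_mJ_{\calT_m(u^*)}\,.
\]
Then $\sigma$ dominates the length measure on $J$. Off $\Gamma^*$ this follows from (AT). On $\Gamma^*$ it follows by integrating $(1-z_n)|\partial_yz_n|$ along columns, since $z_n$ vanishes on the initial crack. In particular, $\calH^1(J\setminus\Gamma)\le\frac12$.

Detached pieces may escape to infinity, so we set $I^\pm:=\{u^*=\pm\infty\}$ and $I:=I^+\cup I^-$. Letting $m\to\infty$ in $\calT_m(u^*)/m$ shows that $I^\pm$ have locally finite perimeter and that their reduced boundaries lie in $J$. The relative isoperimetric inequality holds in $\R^2\setminus\Gamma$, as one sees by halving the angle. So either $I^+$ or its complement has area at most $C$. The complement contains the mirror image $I^-$, whence $|I|\le C$.

Define $u:=u^*$ off $I$, $u:=0$ on $I$, and $w:=u-U$. Then $u\in GSBV_{\rm loc}(\R^2)$ and $J_u\subset J$ up to a null set. Off $I$ we have $\nabla w=\xi$. Hence $\nabla w\in L^2(\R^2;\R^2)$, and $|\nabla u|\le|\xi+\nabla U|$ a.e.

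{\bf Step 3, the limit is an entire minimizer:} Fix a large $L$ such that $\sigma(\partial B_L)=0$ and $w$ is bounded on $\partial B_L$. Let $F_n$ be the rescaled fields of Lemma \ref{lem:dual} with $\Lambda=L\ell_n$. By \eqref{Fbounds}, $F_n=z_n\nabla U$ in $B_L$ and $|F_n|^2\le C/L$ outside $B_L$. Moreover $\int_{\{r>L'\}}|F_n|^2\le1/L$ for some $L'>L$ independent of $n$.

Choose $m>\sup_{\partial B_L}|w|$ such that $|B_{L'}\cap\{|u^*-U|\ge m\}|\le|I|+1$. A logarithmic cutoff provides a compactly supported Lipschitz function $\psi\ge0$ with $\psi=m$ on $B_{L'}$ and $\int|\nabla\psi|^2\le1/L$.

We apply \eqref{dual} to $w_n-\calT_\psi(w_n)$. In $B_{L'}$ this function vanishes outside a set of area at most $|I|+2$, for large $n$. So the region outside $B_L$ contributes $O(L^{-1/2})$ to the right-hand side of \eqref{dual}, and
\[
\frac{P_{a_n}}{\ell_n}=\int_{B_L}z_n\nabla U\cdot\xi_n+\int_{\R^2\setminus B_L}z_n^2\nabla U\cdot\nabla\calT_\psi(w_n)+O(L^{-1/2})\,.
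\]
By (AT), applied off $\Gamma$, we have $z_n\nabla\calT_\psi(w_n)\wto\nabla\calT_\psi(u^*-U)$. Replacing $u^*-U$ by $w$ costs another $O(L^{-1/2})$, because $\int_{I\setminus B_L}|\nabla U|^2\le C/L$. We insert this and \eqref{surface} into \eqref{exp} and let $n\to\infty$. The result is
\begin{equation}\label{limit-ineq}
\frac D2+\frac12\int_{B_L}\big(|\xi+\nabla U|^2-|\nabla U|^2\big)+\int_{\R^2\setminus B_L}\nabla U\cdot\nabla\calT_\psi(w)+\calH^1(J\cap B_L)-L\le\frac C{\sqrt L}\,.
\end{equation}

Now let $\hat u_L:=u$ in $B_L$ and $\hat u_L:=U+\calT_\psi(w)$ outside $B_L$. This is a compactly supported perturbation of $U$, with no new jump on $\partial B_L$. Outside $B_L$ its jump set lies in $J\cup\Gamma$. Both $\calH^1(J\setminus(\Gamma\cup B_L))$ and $\int_{\R^2\setminus B_L}|\nabla\calT_\psi(w)|^2$ tend to zero as $L\to\infty$. So \eqref{limit-ineq} implies
\[
\limsup_{L\to\infty}\Big(\frac D2+\calM(\hat u_L)+\calH^1\big(B_L\cap\Gamma^*\setminus J_u\big)\Big)\le0\,.
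\]
By (MS1) all three terms are nonnegative. Therefore $\xi_n\to\xi$ strongly, $\Gamma^*\subset J_u$ up to a null set, and $\calM(\hat u_L)\to0$. If a compactly supported perturbation lowered the energy of $u$, the same perturbation of $\hat u_L$ would make $\calM$ negative for large $L$. Thus $u$ is an entire minimizer.

{\bf Step 4, identification of the limit:} Let $K$ be as in (MS2). Since $\calH^1(K\setminus\Gamma)\le\frac12$, the density bound shows that $K$ lies within bounded distance of $\Gamma$.

As $R\to\infty$, the gradients of $R^{-1/2}u(R\,\cdot)$ converge to $\nabla U$ in $L^2_{\rm loc}$. The function $\partial_xU$ jumps across $\Gamma$, so it is not a limit of harmonic functions in any disc centered on $\Gamma$. Every such disc therefore meets $K/R$ for large $R$. Hence $K/R\to\Gamma$ locally in the Hausdorff distance.

By (MS3), $K$ is connected, and (MS4) applies. The half-line $K$ is symmetric and within bounded distance of $\Gamma$, so $K=\Gamma_b$ for some $b\in\R$. The condition $\nabla w\in L^2$ fixes the sign, and $\nabla u=\nabla U_b$. Since this gradient never vanishes, $|I|=0$ and $\xi=\nabla U_b-\nabla U$. Finally, $\Gamma^*\subset K$ gives $b\ge-\alpha$.

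{\bf Step 5, conclusion:} Put $a_n':=(a_n+b\ell_n)^+$, so that $(a_n'-a_n)/\ell_n\to b$. For large $n$, both $a_n'$ and $X_{a_n'}$ are at most $\eps_n^{-1/3}$, by \eqref{dist}. The strong convergence of $\xi_n$ and \eqref{tildeU} give $W_{a_n'}=o(\ell_n)$. By \eqref{shift} and $k_n\to1$, also $S_{a_n'}^+=o(\ell_n)$. Then \eqref{XW} yields $X_{a_n'}=o(\ell_n)$, which contradicts $\ell_n\le2X_{a_n'}$.
\end{proof}

\begin{cor}[Subcritical loads]\label{cor:sub}
Let $k_0>0$. There is $C=C(k_0)$ such that, for $\eps$ small depending on $k_0$,
\[
(1-k^2)Y_0\le2S_0+C\sqrt{X_0}
\]
whenever $k_0\le k\le1$, $(u,z)\in\calA_k$, and $X_0\le\eps^{-1/5}$.
\end{cor}
\begin{proof}
First, $S_0\ge-C$ for pairs in $\calA_1$ with $X_0\le\eps^{-1/4}$. Indeed, take $a$ from Proposition \ref{prop:coercive}. Then $S_0=S_a+O(1)$ by \eqref{shift}. If $S_a<0$, then $X_a\le C_1$, and $|S_a|\le C$ by \eqref{XW}.

Now let $(u,z)$ be as in the statement, and set $\theta:=(1-\gamma)/(1-k^2\gamma)$. Then $0\le1-\theta\le C\gamma$, $\nabla\theta$ is bounded in $L^2(\R^2;\R^2)$, and $\theta z-Z^1=\theta(z-Z^k)$. The pair $(u/k,\theta z)$ belongs to $\calA_1$. By \eqref{Zfacts}, its quantities, marked with a prime, satisfy
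\[
W_0'\le\frac{W_0}{k^2}\,,\qquad P_0'\le\frac{P_0}k+C\sqrt{X_0}\,,\qquad Y_0'\le Y_0+C\sqrt{X_0}\,.
\]
In particular $X_0'\le CX_0\le\eps^{-1/4}$, so $S_0'\ge-C$. By \eqref{exp} this gives
\[
\tfrac12W_0+kP_0\ge-\tfrac{k^2}2Y_0-C\sqrt{X_0}\,.
\]
We conclude by applying \eqref{exp} to $(u,z)$.
\end{proof}

\section{Asymptotic behavior for vanishing internal length}\label{s:limit}
Let $(u,z)$ be a symmetric solution, and set
\[
w(t):=u(t)-tg\,,\qquad\bar u(t):=tU+w(t)\,.
\]
In case (C1), $\bar u=u$. In stretched variables $(\bar u(t),z(t))\in\calA_t$. We write $v(t)$, $W(t)$, $Y(t)$, $X(t)$, $S(t)$, $P(t)$ for the quantities of Section \ref{s:static} with $k=t$ and $a=0$. By \eqref{exp} and \eqref{bilinear},
\begin{equation}\label{SX}
S=\tfrac12X+tP+O\big(\sqrt X\big)\,,\qquad|P|\le C\sqrt{(1+Y)W}\,.
\end{equation}
We also let $\mathcal K(t)$ be the first term of \eqref{en} divided by $\eps$, and we set $\mathcal D(t):=\int_0^t\|z\nabla\dot w\|_2^2\dd s$. If $\nu=0$, all terms multiplied by $\nu$ are omitted.

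\subsection{A priori estimates uniform with respect to $\eps$}
\begin{prop}[Relative energy inequality]\label{prop:rel}
For all $t\in[0,T]$,
\begin{equation}\label{rel}
\mathcal K(t)+S(t)+\tfrac\nu2\mathcal D(t)\le C+\int_0^t\big(P+C\sqrt X+C\nu X\big)\dd s\,.
\end{equation}
\end{prop}
\begin{proof}
{\bf Step 1, removal of $g$ and $\eta$:} We start in the original variables. By \eqref{en}, \eqref{gU}, and Gronwall's lemma, the left-hand side of \eqref{en} is bounded by $C$. By \eqref{gU} and the Cauchy--Schwarz inequality, we may thus replace $\nabla g$, $\nabla u$, $\nabla\dot u$ in \eqref{en} by $\nabla U$, $\nabla\bar u$, $\nabla\dot{\bar u}$, with an error of at most $C\eps$.

Next we move the terms containing $\eta$ to the left-hand side. Since $\int_\Omega\nabla U\cdot\nabla w=0$, they add up to
\[
\tfrac\eta2\int_\Omega|\nabla w(t)|^2+\nu\eta\int_0^t\!\!\int_\Omega|\nabla\dot w|^2\ge0\,,
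\]
so they can be dropped. We now stretch the variables. By \eqref{z0}, $E(0,z_0)\le E(0,Z^0)+C$. Hence
\begin{equation}\label{en2}
\begin{aligned}
&\mathcal K(t)+E(\bar u(t),z(t))+\nu\mathcal D(t)+\nu\int_0^t\!\!\int_Qz^2\nabla U\cdot\nabla\dot w\\
&\qquad\le E(0,Z^0)+C+\int_0^t\Big(P+s\int_Qz^2|\nabla U|^2\Big)\dd s\,.
\end{aligned}
\end{equation}
By \eqref{bilinear}, the last term on the left is at least $-\frac\nu2\mathcal D(t)-C\nu\int_0^tX\dd s$.

{\bf Step 2, the reference energy:} Since $\varphi=0$ on $\Gamma$, \eqref{Zfacts} and \eqref{layer} give
\begin{equation}\label{Zeq}
\langle1-Z^t,\varphi\rangle=t^2\int_QZ^t|\nabla U|^2\varphi+O(1)\,.
\end{equation}
As $\partial_tZ^t=-2t\varphi$, it follows that
\begin{equation}\label{Eref}
\frac{\mathrm d}{\mathrm dt}E(tU,Z^t)=t\int_Q(Z^t)^2|\nabla U|^2+O(1)\,.
\end{equation}

{\bf Step 3, the halo is present:} Subtracting the integral of \eqref{Eref} from \eqref{en2}, we see that it remains to prove
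\[
\int_Q\big(z^2-(Z^t)^2\big)|\nabla U|^2\le C\sqrt X\,.
\]
By \eqref{halo}, this amounts to $\langle v,\varphi\rangle\le C\sqrt X$. The Cauchy--Schwarz inequality would lose a factor $\sqrt{|\log\eps|}$ here, so we use semistability instead.

In stretched variables, \eqref{semi} with $\psi=\varphi$ reads $\int_Qz|\nabla u|^2\varphi\le\langle1-Z^t-v,\varphi\rangle$. Also $|\nabla u|^2\ge t^2|\nabla U|^2+2t\nabla U\cdot(\nabla u-t\nabla U)$. With \eqref{Zeq} we get
\[
\langle v,\varphi\rangle\le C-t^2\int_Qv|\nabla U|^2\varphi+2t\,\|\varphi\nabla U\|_2\,\|z(\nabla u-t\nabla U)\|_2\le C\sqrt X\,.
\]
Here we used $|\nabla U|^2\varphi\le C(1+r)^{-2}$, together with \eqref{Zfacts} and \eqref{gU}.
\end{proof}

\subsection{Convergence to a crack at rest}
\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to bound $X$ on the time interval in question. Then \eqref{SX} and \eqref{rel} bound $\mathcal K$, and
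\[
\|z-q\|^2\le2Y+C\|\varphi\|^2\le2Y+C|\log\eps|\,.
\]
Returning to the original variables and using \eqref{gU}, we obtain \eqref{main}.

{\bf Step 1, proof of (ii):} By \eqref{SX}, $S\ge\frac14X-CW-C$. So \eqref{rel} gives
\[
\tfrac14X(t)+\tfrac\nu2\mathcal D(t)\le C+CW(t)+C\int_0^tX\dd s\,.
\]
Since $z$ is nonincreasing and $w(0)=0$, we have $W(t)\le2W(s)+2(t-s)\mathcal D(t)$ for all $s<t$, where $W(s):=0$ for $s<0$. We average over $s\in(t-c\nu,t)$, with $c$ so small that the term $\mathcal D(t)$ is absorbed. This yields $X(t)\le C+\frac C\nu\int_0^tX\dd s$. Gronwall's lemma gives $X\le Ce^{C/\nu}$, which proves (ii).

For (i) we take $T=2$. By (ii), we may assume $\nu\le\nu_0$, where $\nu_0>0$ is a small constant.

{\bf Step 2, the spare energy is bounded:} By \eqref{SX}, there is $t_0\in(0,\frac12)$ such that $S\ge\frac14X-C$ on $[0,t_0]$. On $[t_0,2]$ we solve \eqref{SX} for $P$ and get
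\[
P\le\frac{S^+}{t_0}-\frac X4+C\sqrt X\,.
\]
For small $\nu_0$, the integrand in \eqref{rel} is therefore at most $C(1+S^+)$ on both intervals. By Gronwall's lemma and \eqref{SX},
\begin{equation}\label{spare}
S\le C_2\ \text{ and }\ X\le C(1+Y)\quad\text{on }[0,2]\,,\qquad X\le C\quad\text{on }[0,t_0]\,.
\end{equation}

{\bf Step 3, the barrier:} Let $R\ge1$, $\delta:=\min\{\delta_1,1/R\}$, and let $\eps$ be small depending on $R$. We claim that
\begin{equation}\label{gap}
t\le1+\delta\ \text{ and }\ X(t)\le R\qquad\Longrightarrow\qquad X(t)\le C_3\,,
\end{equation}
where $C_3$, like all constants below, is independent of $R$.

For $t\le t_0$ this is contained in \eqref{spare}. For $t_0\le t\le1-\delta_1$, Corollary \ref{cor:sub} gives $\delta_1Y\le2C_2+C\sqrt X$, and the claim follows from \eqref{spare}.

Let now $1-\delta_1\le t\le1+\delta$. Proposition \ref{prop:coercive} provides $a\le C_1R$. By \eqref{shift},
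\[
S_a\le S(t)+3\delta a+C\le C\,,
\]
and hence $X_a\le C$. It remains to bound $a$, and here we use unidirectionality. From $z(t)\le z(t_0)$ we get
\[
Z^t_a-Z^{t_0}\le|z(t)-Z_a^t|+|z(t_0)-Z^{t_0}|\,.
\]
In the sector $\{|y|\ge r/2,\ r\le a/2\}$ about the old tip, the left-hand side is at least $t_0^2\gamma-e^{-r/2}-3/a$. This exceeds $c/r$ when $C\le r\le ca$. Squaring and integrating over that part of the sector, we find
\[
c\log(2+a)-C\le2X_a+2X(t_0)\le C\,.
\]
Thus $a\le C$, and \eqref{dist} gives $X(t)\le C(X_a+a)\le C_3$. This proves \eqref{gap}.

{\bf Step 4, the solution cannot jump over the barrier:} Let
\[
t^*:=\sup\{t\le1+\delta\colon X\le C_3\text{ on }[0,t]\}\in[t_0,2)\,.
\]
By \eqref{semi2}, the function $t\mapsto\|1-z(t)\|^2$ is nondecreasing, and its increments dominate $\|z(t)-z(s)\|^2$. So $z$ has strong one-sided limits in $H^1(Q)$ at $t^*$, and they satisfy $z^-\ge z(t^*)\ge z^+$. Let $\tilde z$ be either $z(t^*)$ or $z^+$.

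We use the weak continuity of $u$ and lower semicontinuity. The pair $(u(t^*),z^-)$ is semistable. The pair $(\bar u(t^*),z^-)$ has $X_0\le C_3$, hence $S_0\ge-C$ by \eqref{exp} and \eqref{bilinear}. The pair $(\bar u(t^*),\tilde z)$ has $S_0\le C_2$ by \eqref{spare}. As in Step 1 of the proof of Proposition \ref{prop:rel}, replacing $u$ by $\bar u$ changes these energies by at most $C$. Thus \eqref{semi2} gives
\[
\tfrac12\|\tilde z-z^-\|^2\le E(u(t^*),\tilde z)-E(u(t^*),z^-)\le C\,.
\]
It follows that $Y\le C$ in a neighborhood of $t^*$. By \eqref{spare}, $X\le C_4$ there, with $C_4$ independent of $R$.

We now fix $R:=C_4$, which determines $\delta$ and $\eps_0$. By \eqref{gap}, $X(t)\le C_3$ for all $t\le1+\delta$ near $t^*$. Hence $t^*=1+\delta$, and $X\le C_3$ on $[0,1+\delta]$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
The convergence of $z_\eps\nabla u_\eps$ and of the energy density follows directly from \eqref{main}. By the second estimate in \eqref{main}, the set of heights $y$ such that $z_\eps(t)$ drops below $\frac12$ on the row at height $y$ has vanishing measure. On every other row, $u_\eps(t)-tg$ vanishes at the endpoints. By the first estimate and Poincar\'e's inequality, it tends to zero in $L^2$ on the union of these rows. Since $g\to U$ in measure, $u_\eps(t)\to tU$ in measure.

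By \eqref{J}, the energy release rate of $tU$ is $t^2$, which exceeds $G_c=1$ for $t>1$. The last assertion follows from part (ii) of the theorem, because $\eps|\log\eps|\,e^{C/\nu_\eps}\to0$ when $\nu_\eps|\log\eps|\to\infty$.
\end{proof}

\end{document}
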